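\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Hf}{\mathcal{H}_{\mathrm f}}
\newcommand{\Bf}{\mathcal{B}(\mathcal{H}_{\mathrm f})}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Oinf}{\mathcal{O}_0(\varepsilon^\infty)}
\newcommand{\mo}{\mathbin{\#}}
\newcommand{\rr}{\mathrm{r}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}

\title{The Space-Adiabatic Theorem\\ from a Single Quadratic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the space-adiabatic theorem of Panati, Spohn and Teufel, which attaches to an isolated band of an operator-valued symbol a subspace invariant up to $\mathcal O(\eps^\infty)$. The symbol of its projector must be idempotent and must commute with the Hamiltonian, an overdetermined pair of conditions. We solve only their sum. This single equation has an invertible linearization, so it can be solved order by order with no compatibility condition, and one use of the Leibniz rule shows that both summands vanish. The proof covers constant and increasing gaps and needs no bound on the band width. The intertwining unitary and the effective Hamiltonian then follow from closed formulas.
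\end{abstract}

\section{Introduction}

In a molecule, or for a Dirac particle in a slowly varying field, some degrees of freedom move much faster than others. Such systems are modelled by
\begin{equation}\label{SE}
i\eps\,\partial_t\psi_t=\wh H\psi_t\,,\qquad \wh H=H(x,-i\eps\nabla_x)\,,\qquad \psi_t\in\Hi=L^2(\R^d,\Hf)\,.
\end{equation}
Here $\Hf$ is the state space of the fast variables, $\wh H$ is the Weyl quantization of a function $H(q,p)$ whose values are operators on $\Hf$, and $\eps$ is small. Suppose that a band in the spectrum of $H(q,p)$ stays apart from the rest throughout phase space. Panati, Spohn and Teufel \cite{PST} reduce (\ref{SE}) to that band in three steps.

\medskip\noindent
\textbf{(i) Almost invariant subspace.} The band determines an orthogonal projector $\Pi$, pseudodifferential up to $\mathcal O(\eps^\infty)$, with $[\wh H,\Pi]=\mathcal O(\eps^\infty)$. This is the space-adiabatic theorem.

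\smallskip\noindent
\textbf{(ii) Reference subspace.} A unitary $U$ carries $\Ran\Pi$ onto a subspace independent of $\eps$.

\smallskip\noindent
\textbf{(iii) Effective Hamiltonian.} In the new representation the motion is generated, up to $\mathcal O(\eps^\infty)$, by a block diagonal pseudodifferential operator $\wh h$.

\medskip
We prove all three statements. The difficulty, and our contribution, lie in (i). Write the symbol of $\Pi$ as $\pi=\frac12(1+s)$, let $\#$ be the Moyal product, and put $Da=i(H\mo a-a\mo H)$. One needs a power series $s$ in $\eps$, with given leading term, such that
\begin{equation}\label{two}
s\mo s=1\qquad\mbox{and}\qquad Ds=0\,.
\end{equation}
These are two equations for one unknown. For bounded $H$, suitably normalized, we solve instead
\begin{equation}\label{one}
s\mo s-1+Ds=0\,.
\end{equation}
The linearization of (\ref{one}) is $x\mapsto s\mo x+x\mo s+Dx$, and the gap makes its leading part invertible. So (\ref{one}) has a unique solution. Now let $g=s\mo s-1$. Since $D$ is a derivation and $Ds=-g$,
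\[
Dg=Ds\mo s+s\mo Ds=-g\mo s-s\mo g\,.
\]
Thus $g$ is in the kernel of the linearization. It vanishes, and both equations (\ref{two}) hold. If $H$ grows with $p$, one only has to put a scalar weight in front of $Ds$.

Earlier constructions of $\pi$ follow two main routes. The first integrates a Moyal resolvent around the band, as in Sj\"ostrand \cite{Sj}, Nenciu and Sordoni \cite{NS}, Bolte and Glaser \cite{BG}, and \cite{PST}. It requires a parametrix depending on a spectral parameter, the resolvent identity, a double contour integral, estimates uniform in the local contour, and an argument that the local results agree. The second route solves (\ref{two}) order by order, as in Nenciu \cite{Ne}, Emmrich and Weinstein \cite{EW}, Brummelhuis and Nourrigat \cite{BN}, and Capoferri and Vassiliev \cite{CV}. The shortest version for general bands known to us is that of Benedetto, Fermanian Kammerer, Raymond and Vacelet \cite[Section 2.1]{BFRV}, which is the work closest to ours. There two defects are carried through the induction. One fixes the diagonal blocks of the next coefficient, the other fixes the off-diagonal blocks through a Sylvester equation, and two families of compatibility relations must be proved for the remaining blocks. For lattice models, Cornean, Peluso and Thorn \cite{CPT} recently gave an iteration which alternately reduces the commutator and restores idempotency by a Riesz integral. One can also diagonalize $H$ by successive conjugations, as in \cite{Ta}, but this starts from a frame adapted to the band, and (i) does not assume one.

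Of the second route we keep only the Sylvester equation, which we solve by the classical Neumann series argument, see \cite{BR}. There is one defect, no compatibility relation and no Moyal resolvent. The invertibility of one linear map gives existence, uniqueness, symmetry, the symbol estimates and both identities (\ref{two}). Riccati equations for an invariant subspace written as a graph are well known, see e.g.\ \cite{KMM}, and solving an equation with invertible linearization order by order is Hensel's method. To our knowledge, the use of (\ref{one}) and the argument which splits it are new. The passage from an almost projector to a projector by functional calculus is taken from \cite{NS,PST}. For (ii) we use the Kato--Sz.-Nagy formula \cite[I.4.6]{Ka}. It is applied to operators in \cite{PST}, and applying it to symbols as well, as is familiar in deformation quantization \cite{Fe}, saves a second induction.

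Section~\ref{SPRO} contains the assumptions and the complete proof of the space-adiabatic theorem. Sections~\ref{SUNI} and~\ref{SEFF} deduce (ii) and (iii), and Section~\ref{SCON} concludes. The notation and the three standard facts of Weyl calculus which we use are stated in the Appendix.

\section{The setting and the almost invariant subspace}\label{SPRO}

Let $\Hf$ be a separable Hilbert space, and write $z=(q,p)\in\R^{2d}$ and $\Sch=\Sch(\R^d,\Hf)$. Let $H\in S^m_\rho(\eps)$ be a hermitian symbol with values in $\Bf$. As in \cite{PST}, it is a standing assumption that $\wh H$ is essentially self-adjoint on $\Sch$. Its closure is also denoted by $\wh H$. The spectrum of the principal symbol $H_0(z)$ is denoted by $\sigma(z)$.

\medskip\noindent
\textbf{Condition (Gap).} There are subsets $\sigma_\rr(z)\subset\sigma(z)$, intervals $I(z)=[\gamma_-(z),\gamma_+(z)]$ with continuous endpoints, and a constant $C_g>0$ such that, for all $z$,
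\[
\sigma_\rr(z)\subset I(z)\,,\qquad \dist\big(\sigma(z)\setminus\sigma_\rr(z),\,I(z)\big)\geq C_g\langle p\rangle^m\,.
\]

\noindent\textbf{Increasing gap (IG)$_m$.} Condition (Gap) holds, $\rho>0$ and $m\geq0$.

\smallskip\noindent\textbf{Constant gap (CG).} Condition (Gap) holds and $\rho=m=0$.

\medskip
These are the hypotheses of \cite{PST}, except that we omit their condition (G3), a uniform bound on $\gamma_+-\gamma_-$. Let $\pi_0(z)$ be the spectral projector of $H_0(z)$ for $\sigma_\rr(z)$.

Statements about operators are meant for all sufficiently small $\eps$, and $\Oinf$ stands for an operator whose norm is $\mathcal O(\eps^n)$ for every $n$. If $A$ is bounded and $T,T'$ are self-adjoint, the statement $T'A-AT=\Oinf$ includes the assertion $A\dom T\subset\dom T'$. Since $T'$ is closed, it is enough to verify such a statement on a core of $T$.

\begin{theorem}[Space-adiabatic theorem, {\cite[Theorem 2.1]{PST}}]\label{main}
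Under (IG)$_m$ or (CG) there are an orthogonal projector $\Pi$ on $\Hi$ and a symbol $\pi\in S^0_\rho(\eps)$ with principal symbol $\pi_0$ such that
\[
[\wh H,\Pi]=\Oinf\qquad\mbox{and}\qquad \Pi=\wh\pi+\Oinf\,.
\]
\end{theorem}

\noindent\textbf{Proof.} We first work with formal symbols and then pass to operators.

\medskip\noindent\textbf{Step I. The quadratic equation}

\smallskip\noindent
Let $w=\kappa\langle p\rangle^m$, with $\kappa>0$ so large that $K:=H_0/w\in S^0_\rho$ satisfies $\|K(z)\|\leq\frac12$ everywhere. Put $s_0=2\pi_0-1$ and define a linear map $L=L(z)$ on $\Bf$ by
\[
Lx=s_0\,x+x\,s_0+i[K,x]\,.
\]

\begin{lemma}\label{linear}
$L(z)$ is invertible, with inverse bounded uniformly in $z$. Moreover $s_0\in S^0_\rho$, and $L^{-1}$ maps $S^k_\rho$ into itself for every $k\in\R$.
\end{lemma}

\begin{proof}
For operators $X,Y$ on a Banach space, $\ell\geq0$ and $\delta>0$, the Neumann series gives
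\begin{equation}\label{neumann}
\|X^{-1}\|\leq(\ell+\delta)^{-1},\quad\|Y\|\leq\ell\qquad\Longrightarrow\qquad\|(X+Y)^{-1}\|\leq\delta^{-1}\,.
\end{equation}
Since $s_0$ and $K$ commute with $\pi_0$, the map $L$ acts separately on the four blocks of $x$ with respect to $\Ran\pi_0\oplus\Ran(1-\pi_0)$. On a diagonal block $L=\pm2+i[K,\cdot\,]$, and (\ref{neumann}) applies with $\ell=\delta=1$. On an off-diagonal block
\[
Lx=i(K-c)x-ix(K-c)\,,
\]
where we write $w^{-1}I(z)=[c-\ell,c+\ell]$. By (Gap), $K-c$ has norm at most $\ell$ on $\Ran\pi_0$, and on $\Ran(1-\pi_0)$ it has an inverse of norm at most $(\ell+C_g/\kappa)^{-1}$. One of these restrictions multiplies $x$ from the left and the other from the right, so (\ref{neumann}) applies with $\delta=C_g/\kappa$. Altogether $\|L^{-1}\|\leq2+2\kappa/C_g$.

For $z$ near any given $z_0$, the circle with diameter $[\gamma_-(z_0)-C_g/2,\,\gamma_+(z_0)+C_g/2]$ separates $\sigma_\rr(z)$ from the rest of $\sigma(z)$. So $s_0$ is smooth by the Riesz formula. Apply $\partial^\mu=\partial_q^\alpha\partial_p^\beta$, $\mu\neq0$, to the identity $s_0^2+i[K,s_0]=1$:
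\[
L\,\partial^\mu s_0=-\sum_{0<\nu<\mu}\binom\mu\nu\partial^\nu s_0\,\partial^{\mu-\nu}s_0-i\sum_{0<\nu\leq\mu}\binom\mu\nu[\partial^\nu K,\partial^{\mu-\nu}s_0]\,.
\]
Induction on $|\mu|$ gives $\|\partial^\mu s_0\|\leq C_\mu\langle p\rangle^{-\rho|\beta|}$, and hence the same type of bound for $\partial^\mu L$. If $y\in S^k_\rho$, then $x=L^{-1}y$ is smooth and $L\,\partial^\mu x=\partial^\mu y-\sum_{0<\nu\leq\mu}\binom\mu\nu(\partial^\nu L)\,\partial^{\mu-\nu}x$. The same induction gives $x\in S^k_\rho$.
\end{proof}

Recall that $Da=i(H\mo a-a\mo H)$. By associativity $D$ is a derivation of the Moyal product, and $(Da)^*=D(a^*)$ because $H$ is hermitian. Multiplication by $w^{\pm1}$ is always pointwise, coefficient by coefficient.

\begin{lemma}\label{quadratic}
Exactly one formal symbol $s\in M^0_\rho$ with leading term $s_0$ solves
\begin{equation}\label{F}
F(s):=s\mo s-1+w^{-1}Ds=0\,.
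\end{equation}
It satisfies $s^*=s$, $\;s\mo s=1$ and $Ds=0$.
\end{lemma}

\begin{proof}
$F$ maps $M^0_\rho$ into itself, and $F(s)_0=s_0^2-1+i[K,s_0]=0$. Let $n\geq1$. By (\ref{moyal}), $F(s)_n$ depends only on $s_0,\dots,s_n$, and the terms containing $s_n$ add up to $Ls_n$. So (\ref{F}) is equivalent to the recursion
\begin{equation}\label{rec}
s_n=-L^{-1}\Big(F\big(s_0+\eps s_1+\dots+\eps^{n-1}s_{n-1}\big)_n\Big)\,,\qquad n\geq1\,.
\end{equation}
By Lemma~\ref{linear} this defines $s_n\in S^{-n\rho}_\rho$ uniquely. Since $F(s^*)=F(s)^*$, uniqueness gives $s^*=s$.

Put $g=s\mo s-1$, so that $Ds=-wg$. By the Leibniz rule
\[
Dg+(wg)\mo s+s\mo(wg)=0\,.
\]
If $g$ had a first nonzero coefficient $g_n$, the coefficient of $\eps^n$ in this identity would read $w\,Lg_n=0$, contrary to Lemma~\ref{linear}. Hence $g=0$ and $Ds=0$.
\end{proof}

\noindent\textbf{Step II. Quantization}

\smallskip\noindent
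The next lemma corrects an almost unitary operator and takes care of domains. We state it with two operators $T,T'$ so that it also serves in Section~\ref{SEFF}. All operators in it may depend on $\eps$.

\begin{lemma}\label{polar}
Let $A^*A=1+\Oinf$ and $AA^*=1+\Oinf$. Then $W=A(A^*A)^{-1/2}$ is unitary and $W=A+\Oinf$. If $T,T'$ are self-adjoint and $T'A-AT=\Oinf$, then $T'W-WT=\Oinf$.
\end{lemma}

\begin{proof}
Let $G=A^*A-1$. For small $\eps$, $A$ is invertible, $\|A\|\leq2$ and $\|G\|\leq\frac12$. So $W$ is an invertible isometry, and
\[
W=\sum_{k\geq0}c_k\,AG^k=A+\Oinf\,,\qquad c_k=\binom{-1/2}{k}\,,\quad|c_k|\leq1\,.
\]
Let $R$ be the bounded extension of $T'A-AT$. Taking adjoints shows that $A^*\dom T'\subset\dom T$ and $TA^*-A^*T'=-R^*$. Hence $G$ preserves $\dom T$, and $[T,G]=A^*R-R^*A$ has norm at most $4\|R\|$. By the Leibniz rule $\|T'AG^k-AG^kT\|\leq(1+16k)2^{-k}\|R\|$. These bounds are summable and $T'$ is closed, which proves the last claim.
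\end{proof}

Choose a resummation of $s$ by (W3) and replace it by its hermitian part, again denoted by $s$. Then $\wh s$ is bounded and self-adjoint. By Lemma~\ref{quadratic}, (W2) and (\ref{negligible}),
\[
\wh s^{\,2}=1+\Oinf\,,\qquad[\wh H,\wh s\,]=\Oinf\,.
\]
Apply Lemma~\ref{polar} with $A=\wh s$ and $T=T'=\wh H$. The operator $\Sigma=\wh s\,(\wh s^{\,2})^{-1/2}$ is self-adjoint and unitary, $\Sigma=\wh s+\Oinf$, and $[\wh H,\Sigma]=\Oinf$. Theorem~\ref{main} follows with
\[
\Pi=\tfrac12(1+\Sigma)\,,\qquad\pi=\tfrac12(1+s)\,.\tag*{$\square$}
\]

\begin{remark}
If a formal symbol $\pi'\in M^0_\rho$ with leading term $\pi_0$ is idempotent and commutes with $H$, then $2\pi'-1$ solves (\ref{F}). So $\pi$ is the only such formal symbol. In particular (\ref{rec}) produces the Moyal projector of \cite[Lemma 2.3]{PST}.
\end{remark}

\begin{remark}
The injectivity of $L$ also shows that $s$ commutes with every formal symbol $a$ such that $Da=0$. Indeed, $b=s\mo a-a\mo s$ satisfies $Db=0$ and $s\mo b+b\mo s=0$, so a first nonzero coefficient of $b$ would lie in the kernel of $L$. Thus the Moyal projectors of two disjoint bands commute. Their product is an idempotent with zero leading term, and therefore vanishes. Compare the proofs of this orthogonality in \cite{CV,BFRV}.
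\end{remark}

\section{The unitary onto the reference subspace}\label{SUNI}

Fix an orthogonal projector $\pi_\rr$ on $\Hf$ and let $\Pi_\rr=1\otimes\pi_\rr$. The reference subspace is $\Ran\Pi_\rr$. We write $s_\rr=2\pi_\rr-1$ and $\Sigma_\rr=2\Pi_\rr-1$. Since $s_\rr$ is constant, Moyal products with it are pointwise products.

\begin{theorem}[{\cite[Theorem 3.1]{PST}}]\label{unitary}
In addition to (IG)$_m$ or (CG), suppose that $u_0\pi_0u_0^*=\pi_\rr$ for some unitary-valued $u_0\in S^0_\rho$. Then there are a unitary $U$ on $\Hi$ and a symbol $u\in S^0_\rho(\eps)$ with principal symbol $u_0$ such that
\[
U\,\Pi\,U^*=\Pi_\rr\qquad\mbox{and}\qquad U=\wh u+\Oinf\,.
\]
\end{theorem}

\noindent\textbf{Proof. Step I. The formal unitary}

\smallskip\noindent
The formal symbol $v=\frac12(u_0+s_\rr u_0\mo s)$ has leading term $u_0$, and $s_\rr v=v\mo s$ because $s\mo s=s_\rr^2=1$. Hence $a=v^*\mo v-1$ is hermitian, commutes with $s$, and has $a_0=0$. Define
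\[
u=v\mo\sum_{k\geq0}c_k\,a^{\#k}\,,\qquad c_k=\binom{-1/2}{k}\,.
\]
Only finitely many terms contribute to each power of $\eps$, so $u\in M^0_\rho$, with leading term $u_0$. The sum is the formal inverse square root of $1+a$, so $u^*\mo u=1$. Then $1-u\mo u^*$ is an idempotent with zero leading term. It equals all its powers and therefore vanishes. Thus
\begin{equation}\label{uformal}
u^*\mo u=u\mo u^*=1\,,\qquad s_\rr u=u\mo s\,.
\end{equation}

\noindent\textbf{Step II. Quantization}

\smallskip\noindent
Take any resummation of $u$. By (\ref{uformal}), the operators $\wh u^{\,*}\wh u-1$, $\wh u\,\wh u^{\,*}-1$ and $\Sigma_\rr\wh u-\wh u\,\Sigma$ are $\Oinf$. Therefore
\begin{equation}\label{A}
A=\tfrac12\big(\wh u+\Sigma_\rr\,\wh u\,\Sigma\big)
\end{equation}
equals $\wh u+\Oinf$, and by Lemma~\ref{polar} so does the unitary $U=A(A^*A)^{-1/2}$. The identity $\Sigma_\rr A=A\Sigma$ holds exactly. Hence $\Sigma$ commutes with $A^*A$, and $\Sigma_\rr U=U\Sigma$. \hfill$\square$

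\section{The effective Hamiltonian}\label{SEFF}

The formal symbol $u\mo H\mo u^*\in M^m_\rho$ is hermitian, and it commutes with $s_\rr$ by (\ref{uformal}) and $Ds=0$. Let $h\in S^m_\rho(\eps)$ be a resummation with the same two properties. One is obtained from any resummation by averaging over $h\mapsto h^*$ and over $h\mapsto s_\rr h s_\rr$.

\begin{theorem}[cf.\ {\cite[Theorem 4.1]{PST}}]\label{effective}
In the setting of Theorem~\ref{unitary}, $\wh h$ is essentially self-adjoint on $\Sch$. Its closure satisfies $[\wh h,\Pi_\rr]=0$ and
\begin{align}
\wh h\,U-U\wh H&=\Oinf\,,\label{E1}\\
e^{-i\wh Ht}-U^*e^{-i\wh ht}\,U&=\mathcal O_0(\eps^\infty|t|)\,,\label{E2}\\
e^{-i\wh Ht}-\wh u^{\,*}e^{-i\wh ht}\,\wh u&=\mathcal O_0\big(\eps^\infty(1+|t|)\big)\,.\label{E3}
\end{align}
\end{theorem}

\begin{proof}
Since $h\mo u=u\mo H$ as formal symbols, $R=\wh h\,\wh u-\wh u\,\wh H$ is $\Oinf$ on $\Sch$. Suppose that $\varphi$ is orthogonal to $(\wh h\pm i)\Sch$. For $\psi\in\Sch$ we have $\wh u\psi\in\Sch$, and so
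\[
\big|\langle\wh u^{\,*}\varphi,(\wh H\pm i)\psi\rangle\big|=|\langle\varphi,R\psi\rangle|\leq\|R\|\,\|\varphi\|\,\|(\wh H\pm i)\psi\|\,.
\]
As $(\wh H\pm i)\Sch$ is dense, $\|\wh u^{\,*}\varphi\|\leq\|R\|\,\|\varphi\|$. But $\wh u\,\wh u^{\,*}=1+\Oinf$, so $\varphi=0$ for small $\eps$. The symmetric operator $\wh h$ is therefore essentially self-adjoint. It commutes with $\Pi_\rr$ on $\Sch$, hence on the domain of its closure.

For the operator (\ref{A}) we find
\[
\wh hA-A\wh H=\tfrac12\big(R+\Sigma_\rr R\,\Sigma+\Sigma_\rr\wh u\,[\wh H,\Sigma]\big)=\Oinf\,,
\]
and Lemma~\ref{polar} with $T=\wh H$, $T'=\wh h$ gives (\ref{E1}). For $X=U$ and for $X=\wh u$, Duhamel's formula on $\dom\wh H$ yields
\[
e^{-i\wh ht}X-Xe^{-i\wh Ht}=-i\int_0^te^{-i\wh h\tau}\big(\wh hX-X\wh H\big)e^{-i\wh H(t-\tau)}\,d\tau=\mathcal O_0(\eps^\infty|t|)\,.
\]
Multiplying from the left by $X^*$ proves (\ref{E2}) and (\ref{E3}).
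\end{proof}

\begin{remark}
In \cite[Theorem 4.1]{PST} the factors $|t|$ and $1+|t|$ appear the other way round. Thus (\ref{E2}) is slightly stronger than the estimate stated there. In (\ref{E3}) the term $1$ cannot be dropped for a general resummation $u$, since at $t=0$ this would force $\wh u^{\,*}\wh u=1$ exactly.
\end{remark}

\begin{remark}
The coefficients of $h$ are read off from $h\mo u=u\mo H$, as in \cite[Section 4.2]{PST}. One has $h_0=u_0H_0u_0^*$. If $\sigma_\rr(z)=\{E(z)\}$, the terms with $u_1$ cancel on $\Ran\pi_\rr$ and leave
\[
\pi_\rr h_1\pi_\rr=\pi_\rr\Big(u_0H_1-\tfrac i2\{u_0,H_0\}+\tfrac i2\{E,u_0\}\Big)u_0^*\,\pi_\rr\,,
\]
where $\{a,b\}=\nabla_pa\cdot\nabla_qb-\nabla_qa\cdot\nabla_pb$.
\end{remark}

\section{Conclusions}\label{SCON}

The gap enters the whole construction only through Lemma~\ref{linear}, and all coefficients of the projector come from the one recursion (\ref{rec}), whatever the internal structure of the band. The algebra in Lemma~\ref{quadratic} uses only that $\#$ is an associative deformation of the pointwise product and that $D$ is a derivation with leading part $i[H_0,\cdot\,]$, both compatible with adjoints. In particular $D$ need not be a commutator. For functions of time, with the pointwise product and $D=\eps\partial_t+i[H(t),\cdot\,]$, the same lines construct the formal projectors of time-adiabatic theory \cite{Ne}.

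\appendix
\section{Weyl calculus for operator-valued symbols}

Let $k\in\R$, $0\leq\rho\leq1$ and $\langle p\rangle=(1+|p|^2)^{1/2}$. The Fr\'echet space $S^k_\rho$ consists of the smooth functions $a:\R^{2d}\to\Bf$ with
\[
\|\partial_q^\alpha\partial_p^\beta a(q,p)\|\leq C_{\alpha\beta}\langle p\rangle^{k-\rho|\beta|}\qquad\mbox{for all }\alpha,\beta\,.
\]
The Weyl quantization of $a$ is
\[
(\wh a\psi)(x)=(2\pi\eps)^{-d}\int_{\R^{2d}}e^{ip\cdot(x-y)/\eps}\,a\big(\tfrac{x+y}2,p\big)\,\psi(y)\,dy\,dp\,.
\]
The space $M^k_\rho$ of \emph{formal symbols} consists of the series $\sum_{j\geq0}\eps^ja_j$ with $a_j\in S^{k-j\rho}_\rho$. A family $a=(a_\eps)$ belongs to $S^k_\rho(\eps)$, and has this series as its expansion, if $\eps^{-n}\big(a_\eps-\sum_{j<n}\eps^ja_j\big)$ is bounded in $S^{k-n\rho}_\rho$ for every $n\geq0$. The family is then called a \emph{resummation} of the series, and $a_0$ is its \emph{principal symbol}. We use one letter for the family and for its expansion.

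The Moyal product $\#:M^k_\rho\times M^{k'}_\rho\to M^{k+k'}_\rho$ is defined by
\begin{equation}\label{moyal}
(a\mo b)_n=\sum_{|\alpha|+|\beta|+j+l=n}\frac{(-1)^{|\alpha|}}{(2i)^{|\alpha|+|\beta|}\,\alpha!\,\beta!}\,\big(\partial_q^\alpha\partial_p^\beta a_j\big)\big(\partial_p^\alpha\partial_q^\beta b_l\big)\,.
\end{equation}
It is associative with unit $1$, and $(a\mo b)^*=b^*\mo a^*$.

We use the following standard facts. See \cite{Fo,Ho,Ma} and, for operator-valued symbols, \cite{GMS}. They are also reviewed in \cite[Appendix A]{PST}.

\begin{itemize}
\item[(W1)] \emph{Mapping properties.} If $a\in S^k_\rho$, then $\wh a$ maps $\Sch$ into itself, and its formal adjoint is the quantization of $a^*$. If $a\in S^0_0$, then $\wh a$ is bounded on $\Hi$, and its norm is controlled by finitely many $S^0_0$-seminorms of $a$, uniformly for $0<\eps\leq1$ (Calder\'on--Vaillancourt).

\item[(W2)] \emph{Composition.} If $a\in S^k_\rho(\eps)$ and $b\in S^{k'}_\rho(\eps)$, then $\wh a\,\wh b=\wh c$ on $\Sch$, where $c\in S^{k+k'}_\rho(\eps)$ has the expansion $a\mo b$.

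\item[(W3)] \emph{Borel's lemma.} Every element of $M^k_\rho$ has a resummation in $S^k_\rho(\eps)$.
\end{itemize}

If $\rho>0$ or $k=0$, then $S^{k-n\rho}_\rho$ embeds continuously in $S^0_0$ for all large $n$. In these cases (W1) gives
\begin{equation}\label{negligible}
a\in S^k_\rho(\eps)\mbox{ has expansion }0\qquad\Longrightarrow\qquad\wh a=\Oinf\,.
\end{equation}
Under (IG)$_m$ or (CG) this covers $k=0$ and $k=m$, the two orders for which we use it.

\end{document}
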